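# Trotter product formula and the fall to the centre

Claude

*Autonomous unpublished manuscript*

**Keywords:** Trotter product formula, Feynman path integrals, singular attractive potentials, dissipative extensions, outer functions

**Subject classification:** Primary 47D08, 81Q30. Secondary 47B44, 81Q20, 30H10.

**Abstract:** Let $A=-\Delta/2m$ in $L^2(\mathbb R^d)$, and let $V$ have an attractive singularity of the type $-g|x|^{-a}$ with $a>2$. Then $A+V$ is neither semibounded nor essentially self-adjoint. We prove that the unitary Trotter products nevertheless converge. For every mass $m>0$, every $f\in L^2(\mathbb R^d)$ and all $R,T>0$,
$$\lim_{n\to\infty}\ \sup_{0\le t\le T}\Big\|\big(e^{-itA/n}e^{-itV/n}\big)^nf-e^{-itH}f\Big\|_{L^2(|x|<R)}=0 .$$
The operator $H$ is not self-adjoint: it is the dissipative extension for which the centre absorbs perfectly. Thus Feynman's integral exists at real mass without any damping. It agrees with the evolution that Nelson obtained for almost every mass by analytic continuation.

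## 1 Introduction

This paper determines the limit of Feynman's time-sliced integral for potentials so attractive that the particle falls into the centre. For these potentials the Schrödinger equation alone does not define a dynamics. One therefore has to find out both whether the products
$$F_n(t):=\big(e^{-itA/n}e^{-itV/n}\big)^n,\qquad A=-\tfrac1{2m}\Delta,$$
converge and which dynamics they choose.

We first review what is known. If $A+V$ is essentially self-adjoint, then $F_n(t)$ converges strongly to its unitary group by Trotter's theorem [18], see also Chernoff [6]. Nelson [15] based the definition of the Feynman integral on this fact.

Work beyond essential self-adjointness has concentrated on semibounded sums. Early results for Friedrichs extensions are due to Faris [10]. Kato [12] proved the heat semigroup formula for all form sums of non-negative operators, and Lapidus [14] obtained the unitary group from products of resolvents. Building on Cachia [3], Exner and Neidhardt [8] showed that the unitary products converge to the group of a densely defined non-negative form sum in $L^2$ with respect to time, see also [9]. Recent error estimates for Coulomb potentials, such as [2], concern self-adjoint sums.

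None of these results applies to $V=-g|x|^{-a}$ with $g>0$ and $a>2$, a class which includes the polarization and van der Waals potentials. Here each partial wave has a circle of self-adjoint extensions, see Case [5]. Vogt and Wannier [20] proposed instead to admit only ingoing waves at the centre. Nelson [15] proved convergence of $F_n(t)$ for $\operatorname{Im}m>0$ and defined the integral for almost every real mass as a boundary value. For a strong inverse-square attraction he found a non-unitary semigroup. See [17] for its relation to the self-adjoint extensions and [21] for regularization by a complex coupling.

In these constructions dissipation is introduced by hand. To our knowledge, the limit of the unitary products themselves has not been determined for any potential of this class. We show that it exists at every mass and every time, with no averaging and no subsequences, and that it is the Vogt–Wannier semigroup.

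The mechanism is as follows. With step $\tau$, the product acts at distance $\tau^{2/(a+2)}$ from the centre as a semiclassical quantization of the Verlet map. That map ejects almost every infalling orbit, at a speed which diverges as $\tau\to0$. A Cantor set of orbits remains trapped, however, and could cause resonances. Spectral gaps for such sets are a difficult subject, see [1, 19], and our trapped set is not even compact.

We avoid the trapped set altogether. One Trotter step does not distinguish between the energies $2\pi k/\tau$, $k=0,1,2,\dots$. By adding to the ingoing wave a small combination of waves with these energies, we bunch it so that it misses the trapped orbits. Only non-negative $k$ are available, so the profile of the bunching must belong to the Hardy class. An outer function provides it.

Several ingredients are classical. Outer functions which are small on thin sets go back to Fatou and to Carleson [4]. Section 4.1 uses the backward error analysis of the Verlet scheme [11]. The coding of orbits by signs in Section 4.2 resembles Devaney's treatment of a map of Hénon [7].

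Section 2 states the theorem, and Section 3 reduces it to one lemma. Section 4 studies the discrete classical motion and its wave packets. Section 5 proves the lemma, and Section 6 gives examples.

## 2 The main result

Let $d\ge1$, $m>0$ and $a>2$. We consider
$$V(x)=-W(|x|)+V_0(x),$$
where $V_0$ is real, bounded and measurable and tends to zero at infinity. It need not be radial. The real function $W\in C^\infty(0,\infty)$ satisfies, with some $c>0$,
$$|(r\partial_r)^kW|\le C_kr^{-a}\quad(k\ge0),\qquad (r\partial_r)^2W\ge c\,r^{-a}.\tag{2.1}$$
Integration from infinity gives
$$W\asymp r^{-a},\qquad -W'\asymp r^{-a-1},\qquad W''\asymp r^{-a-2},\qquad W''\ge|W'|/r.\tag{2.2}$$
Condition (2.1) restricts only the singularity. Indeed, if it holds for small $r$, then near $0$ the function $W$ is positive, decreasing and strictly convex in $\log r$. It can be continued with these properties so as to equal $r^{-a}$ for large $r$, and the change is absorbed in $V_0$.

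To define the limit, fix an orthonormal basis of spherical harmonics $Y$. For $d=1$ these are the even and the odd function on $\{\pm1\}$. On the sector of functions $r^{(1-d)/2}u(r)Y(\omega)$, the expression $A-W$ acts as
$$\mathfrak h=\tfrac1{2m}\big(-\partial_r^2+\kappa r^{-2}\big)-W$$
with a constant $\kappa=\kappa(Y)$. Put $\Sigma(r):=\int_r^\infty\sqrt{2mW}$.

The function $W^{-1/4}|(W^{-1/4})''|+r^{-2}W^{-1/2}=O(r^{a/2-2})$ is integrable at $0$. The Liouville–Green theorem [16, Chapter 6] therefore gives solutions of $\mathfrak hu=0$ asymptotic to $W^{-1/4}e^{\pm i\Sigma}$ as $r\to0$, with the corresponding asymptotics for their derivatives. Thus $0$ is a limit circle endpoint, while $\infty$ is limit point. By variation of constants and Green's formula, every $u$ in the maximal domain satisfies
$$u=W^{-1/4}\big(\alpha_+e^{i\Sigma}+\alpha_-e^{-i\Sigma}+o(1)\big)\quad(r\to0),\qquad \operatorname{Im}(\mathfrak hu,u)=\frac{|\alpha_-|^2-|\alpha_+|^2}{\sqrt{2m}}.\tag{2.3}$$
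The minimal operator has deficiency indices $(1,1)$ and is given by $\alpha_+=\alpha_-=0$. The condition $\alpha_-=0$ excludes the outgoing wave and defines a maximal dissipative extension.

Let $H_0$ be the orthogonal sum of these extensions over all $Y$, and put $H:=H_0+V_0$. Then $e^{-itH}$, $t\ge0$, is a strongly continuous contraction semigroup.

**Theorem 2.1.** *Let $V$ be as above. For every $m>0$, $f\in L^2(\mathbb R^d)$ and $R,T>0$,*
$$\lim_{n\to\infty}\ \sup_{0\le t\le T}\big\|F_n(t)f-e^{-itH}f\big\|_{L^2(|x|<R)}=0.\tag{2.4}$$
*The same holds for $(e^{-itV/n}e^{-itA/n})^n$ and for $(e^{-itV/2n}e^{-itA/n}e^{-itV/2n})^n$.*

**Corollary 2.2.** (i) *For every $t>0$, $F_n(t)\to e^{-itH}$ in the weak operator topology, and*
$$\lim_{n\to\infty}\|F_n(t)f-e^{-itH}f\|^2=\|f\|^2-\|e^{-itH}f\|^2 .$$
*No subsequence of $F_n(t)$ converges strongly.*

(ii) *Let $d\ge2$, let $V$ be continuous off the origin, and let $t>0$. Then Nelson's analytic-in-mass Feynman integral equals $e^{-itH}$ for almost every $m>0$.*

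**Remark 2.3.** By (2.4), the probability that the time-sliced integral assigns to any bounded region converges to that of the absorbing evolution. Since $F_n(t)$ is unitary, the missing probability moves to spatial infinity as $n\to\infty$.

**Remark 2.4.** The small parameter of the proof is $\tau^{(a-2)/(a+2)}$, so the borderline case $a=2$ is not covered. Neither are several centres or anisotropic singularities. We also make no claim about strong convergence for general non-negative form sums.

## 3 Proof of Theorem 2.1

A dilation reduces the theorem to $m=1$, which we assume in its proof. We say that a bounded family in $L^2(\mathbb R^d)$ *converges locally* if it converges in $L^2$ of every ball. This implies weak convergence. Put
$$U_\tau:=e^{i\tau W}e^{-i\tau A}.$$
The essential step is the construction of a discrete ingoing wave whose defect at the centre leaves every bounded region.

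**Lemma 3.1.** *Fix $Y$. For small $\tau>0$ there are $u_\tau,g_\tau,\phi_\tau$ in the sector of $Y$ such that*
$$(U_\tau-I)u_\tau=\tau g_\tau+\phi_\tau\tag{3.1}$$
*and the following hold.*

(i) *Every sequence $\tau\to0$ has a subsequence along which $u_\tau\to u$ and $g_\tau\to-iH_0u$ in norm, for some $u\in\operatorname{dom}H_0$ with $\alpha_+\ne0$.*

(ii) *For all $\zeta,R>0$,*
$$\lim_{\tau\to0}\ \sum_{n\ge0}e^{-\zeta n\tau}\|U_\tau^n\phi_\tau\|_{L^2(|x|<R)}=0.$$

The lemma is proved in Sections 4 and 5. We now derive the theorem from it.

*Resolvents.* Fix $\zeta>0$. Put $z=e^{-\zeta\tau}$ and $R_\tau=\tau(I-zU_\tau)^{-1}$. These operators are uniformly bounded for small $\tau$. By (3.1),
$$R_\tau\Big(\frac{1-z}{\tau}u_\tau-zg_\tau\Big)=u_\tau+z(I-zU_\tau)^{-1}\phi_\tau .$$
Along a subsequence as in (i), it follows from (ii) that $R_\tau(\zeta+iH_0)u\to u$ locally. The same holds for every $u\in C_c^\infty(\mathbb R^d\setminus\{0\})$, since then $\tau^{-1}(I-zU_\tau)u\to(\zeta+iH_0)u$. In the sector of $Y$ these vectors together span a core of $H_0$. The sequence and the sector were arbitrary, so
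$$R_\tau f\to(\zeta+iH_0)^{-1}f\quad\text{locally, for every }f .$$

Now let $\widetilde U_\tau=e^{-i\tau V}e^{-i\tau A}=e^{-i\tau V_0}U_\tau$. Given $f$, put $v=(\zeta+iH)^{-1}f$, $f_0=(\zeta+iH_0)v$ and $v_\tau=R_\tau f_0$. Then $v_\tau\to v$ locally. Since $V_0$ vanishes at infinity,
$$\tau^{-1}(I-z\widetilde U_\tau)v_\tau=f_0+\tau^{-1}(I-e^{-i\tau V_0})(v_\tau-\tau f_0)\to f_0+iV_0v=f$$
in norm. Hence
$$\tau(I-z\widetilde U_\tau)^{-1}f\to(\zeta+iH)^{-1}f\quad\text{locally, for all }\zeta>0 .\tag{3.2}$$

*Fixed times.* Put $f_\tau(t)=\widetilde U_\tau^{\lfloor t/\tau\rfloor}f$. By (3.2),
$$\int_0^\infty\varphi(t)\big(f_\tau(t)-e^{-itH}f\big)\,dt\to0\quad\text{locally}\tag{3.3}$$
for $\varphi(t)=e^{-\zeta t}$. By density, (3.3) holds for all $\varphi\in L^1(0,\infty)$, uniformly on compact subsets of $L^1$.

The vector $f'=(1-z)(I-z\widetilde U_\tau)^{-1}f$ satisfies $\|f'\|\le\|f\|$ and $\|\widetilde U_\tau f'-f'\|\le2\zeta\tau\|f\|$. Therefore
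$$\|f_\tau(t)-f_\tau(t')\|\le2\|f-f'\|+2\zeta(|t-t'|+\tau)\|f\| .$$
By (3.2),
$$\limsup_{\tau\to0}\|f-f'\|^2\le2\operatorname{Re}\big(f-\zeta(\zeta+iH)^{-1}f,f\big),$$
and the right side tends to zero as $\zeta\to\infty$. So the functions $f_\tau$ are asymptotically equicontinuous.

Take $\varphi=\delta^{-1}\mathbf 1_{[t,t+\delta]}$ in (3.3), and let first $\tau\to0$ and then $\delta\to0$. We obtain $f_\tau(t)\to e^{-itH}f$ locally, uniformly for $t\in[0,T]$. With $\tau=t/n\le T/n$, this is the assertion for $\widetilde U_{t/n}^{\,n}$.

The other two products are $e^{i\theta\tau V}\widetilde U_\tau^ne^{-i\theta\tau V}$ with $\theta=1$ and $\theta=\frac12$. The outer factors tend strongly to $I$ and commute with restriction to a ball. The theorem follows. ∎

**Proof of Corollary 2.2.** Weak convergence follows from (2.4), and the norm identity then follows from unitarity. By (2.3), $\|e^{-itH}u\|^2$ has a negative derivative at $t=0$ if $u\in\operatorname{dom}H$ is a partial wave with $\alpha_+\neq0$. So $e^{-itH}$ is not an isometry for any $t>0$, and it cannot be a strong limit of unitary operators.

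Under the assumptions of (ii), Nelson [15] proved that $F_n(t)$ converges strongly for $\operatorname{Im}m>0$. His integral is the almost everywhere boundary value of this limit. The functions $m\mapsto(F_n(t)f,g)$ are uniformly bounded and holomorphic in the upper half-plane. Poisson kernels span a dense subspace of $L^1(\mathbb R)$, so their boundary values converge weak-$*$ to those of the limit, as in [3]. By (i), they also converge pointwise for $m>0$ to $(e^{-itH}f,g)$. The two limits agree almost everywhere. It suffices to use a countable dense set of vectors $f,g$. ∎

## 4 The discrete fall to the centre

Put
$$\beta=\frac2{a+2},\qquad \nu=1-2\beta>0,\qquad \ell=\tau^\beta,\qquad h=\tau^\nu,\qquad w(r)=\ell^aW(\ell r).$$
Then $\tau=h\ell^2$ and $\ell^a=h\tau$. The unitary dilation $f\mapsto\ell^{d/2}f(\ell\,\cdot)$ turns $U_\tau$ into
$$U=e^{iw/h}e^{ih\Delta/2}.$$
The function $w$ satisfies (2.1) and (2.2) with constants independent of $\tau$. We work in these units until Section 5.3.

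We use a large integer $N$ and the parameter $K=\tau^{-\epsilon}$. An exponent written $O(1)$ depends only on $d$ and $W$, and in particular not on $\epsilon$ or $N$. Multiplicative constants may depend on $\epsilon$, $N$ and $Y$.

First $\epsilon>0$ is chosen so small that the finitely many factors $K^{O(1)}$ below are less than $h^{-1/100}$. Then $N$ is chosen large, and finally $\tau\to0$. A quantity is *negligible* if it is $O(\tau^j)$ for every $j$.

### 4.1 Ingoing orbits

**Lemma 4.1.** *There is a smooth function $X(s)=X(s,E)$, defined for $s\ge\frac12\sqrt K$ and $0\le E\le K^{-2}$, such that, uniformly in $E$ and $\tau$,*
$$X\asymp s^\beta+\sqrt E\,s,\qquad X'\asymp X/s,\qquad |X^{(k)}|\le C_kXs^{-k},\tag{4.1}$$
$$\tfrac12X'^2=E+w(X)\big(1+O(s^{-2})\big),\qquad X''=w'(X)\big(1+O(s^{-2})\big),\tag{4.2}$$
$$X(s+1)-2X(s)+X(s-1)=w'(X(s))+O\big(X^{-a-1}s^{-2N}\big).\tag{4.3}$$
*For $s\le2K$ one also has*
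$$|\partial_s^k\partial_E^jX|\le C_{jk}K^{2j}Xs^{-k}.\tag{4.4}$$

**Proof.** We solve $X'=\sqrt{2Q(X)}$ with $Q=E+Q_0+\dots+Q_{N-1}$ and $Q_0=w$. For such a solution,
$$X^{(2j+2)}=(\mathcal D^jQ')(X),\qquad \mathcal D=2Q\partial_r^2+Q'\partial_r .$$
Call a function *of level $j$* if it equals $\sum_{i=0}^jE^iq_i(r)$, where
$$|q_i^{(k)}(r)|\le C_k\,r^{-(j+1-i)a-2j-1-k}\qquad(r\ge1).$$
Thus $w'$ has level $0$. Suppose that $Q_i'$ has level $i$ and $Q_i(\infty)=0$. Then $2Q_i\partial_r^2+Q_i'\partial_r$ raises the level by $i+1$, while $E\partial_r^2$ raises it by one.

For $1\le j<N$, the part of level $j$ in
$$\sum_{k=0}^{N-1}\frac{2}{(2k+2)!}\,\mathcal D^kQ'\tag{4.5}$$
is therefore $Q_j'$ plus an expression in $E,Q_0,\dots,Q_{j-1}$. We choose $Q_1,\dots,Q_{N-1}$ successively so that these parts vanish. Then (4.5) equals $w'$ up to terms of level at least $N$.

Put $\theta^2=(E+r^{-a})/r^2$. A function of level $j$ is $O(r^{-a-1}\theta^{2j})$. Hence $Q=E+w(1+O(\theta^2))$ and $Q'=w'(1+O(\theta^2))$. For $r\ge r_0$, with $r_0$ a large constant, we have $Q\asymp E+r^{-a}$ and $|\partial_r^kQ|\le C_kQr^{-k}$.

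Let $X$ be the inverse of
$$s(r,E)=\int_{r_0}^r(2Q)^{-1/2}dr' .$$
For $r\ge2r_0$ one has $s\asymp1/\theta$, which gives (4.1) and (4.2). Taylor's formula, with remainder $X^{(2N+2)}=O(X^{-a-1}s^{-2N})$, gives (4.3).

For $s\le2K$ we have $X\le CK^\beta$. In that range $Q\gtrsim K^{-2}$, so $|\partial_r^k\partial_E^jQ|\le C_{jk}K^{2j}Qr^{-k}$. The analogous bounds pass to $s(r,E)$ and to its inverse, which proves (4.4). ∎

### 4.2 Escape of orbits

In this subsection $X(s)=X(s,0)$. Let $F(x)=\operatorname{sgn}(x)\,w'(|x|)$ be the force along a line through the centre. By (2.1) and (2.2),
$$|F|\asymp|x|^{-a-1},\qquad F'\asymp|x|^{-a-2},\qquad |F''|\le CF'/|x| .$$
For $s>\sqrt K$ define
$$x_0=X(s),\qquad x_1=X(s-1),\qquad x_{n+1}-2x_n+x_{n-1}=F(x_n)\quad(n\ge1),$$
as long as $x_n\neq0$. Put $y_n=dx_n/ds$ and $D_n=y_{n+1}-y_n$. Then
$$y_n=y_{n-1}+D_{n-1},\qquad D_n=D_{n-1}+F'(x_n)y_n .\tag{4.6}$$
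By Lemma 4.1, $y_0\asymp s^{\beta-1}$ and $D_0\asymp s^{\beta-2}$ are positive. So $y_n$ and $D_n$ are positive and increase with $n$.

In particular, each $x_n$ is strictly increasing on every interval where it is defined. It follows that prescribing the signs of $x_0,\dots,x_n$ defines an interval of parameters, and that only countably many orbits hit $0$.

**Lemma 4.2.** *There is $L=K^{O(1)}$, $L\ge K$, such that all $s\in[K-2,K+3]$ outside a set of measure at most $K^{-3}$ satisfy*
$$|x_n|\ge\frac{n+1}{L},\qquad \frac1L\le D_n\le L,\qquad \frac{n+1}{L}\le y_n\le L(n+1)\qquad(n\ge0).\tag{4.7}$$

We call such $s$ *good*.

**Proof.** The constants in Steps 1–3 depend only on $W$.

*Step 1: running away.* There is $M\ge2$ with the following property. Let $v=|x_n-x_{n-1}|$, and suppose that
$$|x_n|\ge\max(1,|x_{n-1}|),\qquad |x_n|\,v\ge M.\tag{4.8}$$
Then all later steps lead away from the origin and have length at least $v/2$. Indeed, as long as this is so, the total loss of speed is at most
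$$C\sum_{j\ge0}(|x_n|+jv/2)^{-a-1}\le C\big(|x_n|^{-a-1}+|x_n|^{-a}/v\big)\le Cv\,(M^{-1}+M^{-2})\le v/2 .$$

A step of length $v\ge M$ has an endpoint at distance at least $v/2$ from the origin. It therefore satisfies (4.8) either forward or backward in time. The backward case is impossible, because $|x_1-x_0|<1$. So after such a step $|x_n|\ge v/2$, and the orbit runs away.

Choose $\delta<1$ such that $|F(x)|\ge8M$ for $0<|x|\le\delta$. If $0<|x_j|\le\delta$, one of the two steps adjacent to $x_j$ has length at least $|F(x_j)|/2$. By the preceding paragraph it is the step leaving $x_j$. Hence
$$0<|x_j|\le\delta\quad\Longrightarrow\quad|x_n|\ge\tfrac14|F(x_j)|\ge2M\quad\text{for all }n>j.\tag{4.9}$$

*Step 2: distortion.* We claim that
$$|x_n|<2M\quad\Longrightarrow\quad|y_n'|\le Cy_n^2.\tag{4.10}$$
Let $\Omega_k=y_{k+1}'y_k-y_k'y_{k+1}$. Since $y_0'=O(s^{\beta-2})$ and $\Omega_0=O(s^{2\beta-4})$, we have $|y_0'|\le y_0^2$ and $|\Omega_0|\le y_0^2D_0$ for small $\tau$. By (4.9), $|x_k|>\delta$ for $k<n$. Thus
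$$|\Omega_k-\Omega_{k-1}|=|F''(x_k)|\,y_k^3\le Cy_k^2(D_k-D_{k-1})\qquad(1\le k<n).$$
Summation gives $|\Omega_k|\le Cy_k^2D_k$, and so
$$\Big|\frac{y_{k+1}'}{y_{k+1}}-\frac{y_k'}{y_k}\Big|=\frac{|\Omega_k|}{y_ky_{k+1}}\le CD_k .$$
A second summation proves (4.10).

*Step 3: cylinders.* A *cylinder* is a non-empty interval obtained by prescribing the signs of $x_0,\dots,x_n$, the last two being opposite. Its *generation* is the number of sign changes.

The first sign change occurs at a time comparable to $s$. The upper bound follows from concavity. For the lower bound, note that while $x_j\ge x_0/2$, the displacement after $n$ steps is $O(ns^{\beta-1}+n^2s^{\beta-2})$. So the first generation cylinders which meet $[K-2,K+3]$ are $O(K)$ in number and lie in a range $s\asymp K$. They cover that interval up to a countable set. We consider only these cylinders and their descendants.

Let $\Gamma$ be one of them, with $x_n>0$, say. At an endpoint of $\Gamma$ there is a first index $j\le n$ with $x_j=0$. If $j<n$, then $|x_n|\to\infty$ at that endpoint by (4.9). By monotonicity, $x_n$ maps $\Gamma$ onto $(0,\infty)$.

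On $\Gamma'=\Gamma\cap\{x_n<2M\}$ we have $\sup y_n\le C\inf y_n$ by (4.10). Let $\Gamma_j\subset\Gamma$, $j\geq1$, be the cylinder on which the next sign change occurs at time $n+j$. By Step 1, $x_n<M$ on every $\Gamma_j$. Consequently, with some $c_0>0$,
$$\sum_{j\ge1}|\Gamma_j|\le(1-c_0)|\Gamma|.\tag{4.11}$$

On $\Gamma_j$ with $j>T$, condition (4.8) fails at all times $n<k\le n+T$. This gives $x_k^2\le x_{k-1}^2+2M$, and so $x_{n+T}\le C\sqrt T$. On the subinterval of $\Gamma'$ where $x_n,\dots,x_{n+T}>0$, we have
$$y_{n+T}\ge TD_n\ge TF'(x_n)y_n\ge cTy_n .$$
Therefore
$$\sum_{j>T}|\Gamma_j|\le CT^{-1/2}|\Gamma|.\tag{4.12}$$

Put $\lambda_j=|\Gamma_j|/|\Gamma|$. By (4.12) and Hölder's inequality, $\sum_{T<j\le2T}\lambda_j^{3/4}\le CT^{-1/8}$. Choose $T_0$ with $\sum_{j>T_0}\lambda_j^{3/4}\le c_0/4$. For $\vartheta\in(\frac34,1)$ close to $1$, (4.11) gives
$$\sum_j\lambda_j^\vartheta\le T_0^{1-\vartheta}(1-c_0)^\vartheta+c_0/4\le1-c_0/2 .$$
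Summing over the generations, we obtain
$$\sum_\Gamma|\Gamma|^\vartheta\le CK^2.\tag{4.13}$$

*Step 4: conclusion.* Let $G_\Gamma\subset\Gamma$ be the interval on which all later $x_j$ have the sign of $x_n$. By (4.11), these intervals cover almost all of $[K-2,K+3]$. On them, $D_j\ge K^{-2}$ and $y_j\ge K^{-2}(j+1)$ for all $j$.

Let $0<\lambda<1$, and remove from $G_\Gamma$ the points within distance $\lambda$ of its ends. On the remaining interval, monotonicity gives
$$|x_j|\ge\lambda K^{-2}(j+1)\qquad(j\ge0).$$
Summing the forces, we find $|x_{j+1}-x_j|\le B:=C(K^2/\lambda)^{a+1}$ there. So the integral of $D_j$ over this interval is at most $2B$. Since $D_j$ increases with $j$, we have $\sup_jD_j\le2B/\lambda$ outside a further set of measure $\lambda$.

By (4.13), the total measure removed is at most
$$\sum_\Gamma\min(|\Gamma|,3\lambda)\le CK^2\lambda^{1-\vartheta}.$$
Take $\lambda=K^{-6/(1-\vartheta)}$. ∎

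### 4.3 Escape of wave packets

From now on,
$$\eta:=L^{-a-10}.$$
Momentum refers to the operator $-ih\nabla$. Put $\xi_n=x_{n+1}-x_n$.

**Lemma 4.3.** *Let $s$ be good, $|\omega|=1$ and $\|\psi\|\le K^{O(1)}$. Suppose that $\psi$ is supported in $|x-x_0\omega|\le3\eta$, and that its part with momenta $|\xi-\xi_0\omega|>3\eta$ has negligible norm. Then the norm of $U^n\psi$ on $|x|<(n+1)/(2L)$ is negligible, uniformly in $s$, $\omega$ and $0\le n\le\tau^{-2}$.*

**Proof.** Define radii by $\rho_0=\pi_0=3\eta$ and
$$\rho_n=\rho_{n-1}+\pi_{n-1}+\eta,\qquad \pi_n=\pi_{n-1}+F'(x_n)\rho_n+\eta/n .$$
By (4.6) and (4.7), the number $\max(\rho_n/y_n,\pi_n/D_n)$ grows by at most $2\eta L/n$ in the $n$th step. For $n\le\tau^{-2}$ it thus stays below $\eta L^2$. Hence
$$\rho_n\le\eta L^3(n+1),\qquad \pi_n\le\eta L^3,\qquad \rho_n+\eta^2n\le|x_n|/2 .$$
Let $B_n$ be the projection onto $|x-x_n\omega|\le\rho_n$, and let $\Pi_n$ be the projection onto $|\xi-\xi_n\omega|\le\pi_n$.

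*The free step.* Take a smooth momentum cutoff which equals one on the ball of $\Pi_{n-1}$ and has margin $\eta/2$. Its product with $e^{ih\Delta/2}$ is a convolution. Outside $|x-\xi_{n-1}\omega|\le\pi_{n-1}+\eta$ the kernel has negligible $L^1$ norm, since each integration by parts gains a factor $O(h\eta^{-2})$. Therefore
$$\|(I-B_n)\,U\,\Pi_{n-1}B_{n-1}\psi'\|\le\|(I-\Pi_{n-1})B_{n-1}\psi'\|+O(\tau^\infty)\|\psi'\|$$
for every $\psi'$. The same kernel estimate gives the form that we shall use:
$$\|(I-B_n)U\psi'\|\le\|(I-B_{n-1})\psi'\|+\|(I-\Pi_{n-1})\psi'\|+O(\tau^\infty)\|\psi'\|.\tag{4.14}$$

*The potential step.* Let $0\le\chi_n\le1$ be a smooth cutoff which equals one on the ball of $B_n$ and has margin $\eta^2n$. By the last inequality of (2.2), the Hessian of $w(|x|)$ at $x_n\omega$ has norm $F'(x_n)$. On $\operatorname{supp}\chi_n$, Taylor's formula and (4.7) give
$$|\nabla w(x)-F(x_n)\omega|\le F'(x_n)\rho_n+CL^{a+9}\eta^2/n\le F'(x_n)\rho_n+\eta/(2n).$$

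Multiplication by $\chi_ne^{iw/h}$ is a convolution in momentum. Consider its kernel where $|\xi-F(x_n)\omega|>F'(x_n)\rho_n+\eta/n$. In the variable $(x-x_n\omega)/n$, the gradient of the phase $w-\xi\cdot x$ has length at least $\eta/2$. Its derivatives of order $k\ge2$ are $O(L^{a+k})$, and those of $\chi_n$ are $O(\eta^{-2k})$. Each integration by parts thus gains $O(h\eta^{-3})$, together with decay in $n|\xi-F(x_n)\omega|$. So this part of the kernel has negligible $L^1$ norm, and
$$\|(I-\Pi_n)\chi_nU\psi'\|\le\|(I-\Pi_{n-1})\psi'\|+O(\tau^\infty)\|\psi'\|.\tag{4.15}$$

Put $\psi_0=\psi$ and $\psi_n=\chi_nU\psi_{n-1}$. There are at most $\tau^{-2}$ steps. By (4.15), all $(I-\Pi_n)\psi_n$ are negligible. By (4.14), so are all $(I-B_n)U\psi_{n-1}$, and hence all $U\psi_{n-1}-\psi_n$. Thus $U^n\psi-\psi_n$ is negligible. Finally, $\psi_n$ vanishes for $|x|<|x_n|/2$. ∎

## 5 Ingoing waves

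### 5.1 Waves of a fixed energy

Fix $Y$ and $0\le E\le K^{-2}$, and put $p(s)=X(s-1)-X(s)$. Define $S(r)=S(r,E)$ by
$$S'(X(s))=p(s),\qquad S(X(K,0),E)=0 .$$
For an amplitude $b$, set
$$\Psi_E[b](r\omega)=r^{(1-d)/2}\,Y(\omega)\,X'(s)^{-1/2}\,b(s)\,e^{iS(r)/h},\qquad r=X(s).$$
Then $\|\Psi_E[b]\|=\|b\|_{L^2(ds)}$. We write $b=O_*(\sigma)$ if $|b^{(j)}(s)|\le C_j\sigma(s)s^{-j}$ for all $j$.

*One step.* For $0\le t\le1$ put $r(s,t)=X(s)+tp(s)$. There are no caustics, since
$$J:=\partial_sr=(1-t)X'(s)+tX'(s-1)\asymp X/s .$$
The phase $S_t(r(s,t))=S(X(s))+tp(s)^2/2$ solves the free Hamilton–Jacobi equation, and $S_t'=p(s)$. For $b=b(s,t)$, direct differentiation gives
$$\Big(\partial_t-\tfrac{ih}2(\partial_r^2-\kappa r^{-2})\Big)\big(J^{-1/2}b\,e^{iS_t/h}\big)=J^{-1/2}e^{iS_t/h}\,(\partial_tb-h\mathcal Lb),$$
$$\mathcal Lb:=\tfrac i2J^{1/2}\big((J^{-1}\partial_s)^2-\kappa r^{-2}\big)(J^{-1/2}b).$$
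Here $\partial_t$ is taken at fixed $r$ on the left and at fixed $s$ on the right.

Let $\mu(s)=(\tau s)^\nu$. By (4.1), $h\mathcal L$ maps $O_*(\sigma)$ to $O_*(hs^{-2\beta}\sigma)=O_*(\mu\sigma/s)$. Given an initial amplitude $b$, put
$$b_0=b,\qquad b_{j+1}=h\int_0^t\mathcal Lb_j\,dt',\qquad Pb:=\sum_{j=1}^{N-1}b_j(\cdot,1).$$
Thus $P$ is a differential operator, and it maps $O_*(\sigma)$ to $O_*(\mu\sigma/s)$.

Suppose that $b$ is supported in $[K,2/\tau]$, has bounded derivatives of all orders, and is $O_*(1)$ for $s\ge K+1$. Each application of $h\mathcal L$ then gains a factor $O(hK^2)$. By Duhamel's formula, $\sum_{j<N}b_j$ describes the free evolution of $\Psi_E[b]$ up to an error of norm $O((hK^2)^N\tau^{-1/2})$.

At $t=1$ we have $r=X(s-1)$ and $J=X'(s-1)$. By (4.3), the derivative of $S_1+w-S$ is $O(r^{-a-1}K^{-2N})$. Its limit at infinity is $-E$, because $p\to-\sqrt{2E}$. Hence $S_1+w=S-E+O(K^{-2N})$. For $N$ large we conclude that
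$$U\Psi_E[b]=e^{-iE/h}\,\Psi_E[(b+Pb)(\cdot+1)]+O(\tau^2)\quad\text{in }L^2 .\tag{5.1}$$

*The amplitude.* Put $\mathcal Tb=b+Pb-b(\cdot-1)$ and $\sigma_j=\mu(\mu+K^{-1})^j$. On $[K/2,3/\tau]$ we have $\mathcal T1=O_*(\sigma_0/s)$.

Suppose that $\mathcal Tb=O_*(\sigma_j/s)$. Then $\hat b(s):=\int_K^s\mathcal Tb=O_*(\sigma_j)$, since $\sigma_j/s^\nu$ is non-decreasing. Moreover,
$$\mathcal T(b-\hat b)=O_*(\sigma_j/s^2)+O_*(\mu\sigma_j/s)=O_*(\sigma_{j+1}/s).$$
Each such correction shortens the interval by one unit at its left end. If $(j+1)\nu\ge1$ and $j\epsilon\ge1$, then $\sigma_j/s\le C\tau$. After finitely many corrections we therefore have
$$b=1+O_*(\mu),\qquad \mathcal Tb=O_*(\tau).\tag{5.2}$$

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$b_E(s)=\chi(s-K)\,\big(1-\chi(\tau s-1)\big)\,b(s).$$
Using the cutoff $\chi(s-K-1)$, we split
$$(\mathcal Tb_E)(s+1)=q_E(s)+\tau e_E(s).$$
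Here $q_E$ is supported in $[K-1,K+2]$. The function $e_E$ is bounded, supported in $[K,2/\tau]$, and $O_*(1)$ for $s\ge K+2$.

The construction of $q_E$ uses only values $s\le2K$. By (4.4), each derivative in $E$ costs a factor $O(K^2)$ at every stage. Hence
$$|\partial_s^i\partial_E^jq_E|\le C_{ij}K^{2j}.\tag{5.3}$$

We shall use the energies $E_k=2\pi hk$ for integers $0\le k\le\eta^{-4}$. They are less than $K^{-4}$. For these energies, (5.1) becomes
$$(U-I)\Psi_E[b_E]=\Psi_E[q_E]+\tau\Psi_E[e_E]+O(\tau^2).\tag{5.4}$$

### 5.2 Bunching

By (4.4), $|s(r,E_k)-s(r,0)|\le CK^3E_k\to0$ in the range $s\asymp K$ under consideration. So all $\Psi_{E_k}[q_{E_k}]$ are supported at radii in
$$\mathcal I=X([K-2,K+3],0).$$
Write $\mathsf a(r,E)=X'^{-1/2}q_E$ as a function of $r$. By (4.4) and (5.3), for $r\in\mathcal I$ and $E\le K^{-4}$,
$$|\partial_r^i\partial_E^j\mathsf a|\le C_{ij}K^{1+3i+3j},\qquad|\partial_r^i\partial_E^jS|\le C_{ij}K^{2j}.\tag{5.5}$$
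Put $\mathsf t(r)=\partial_ES(r,0)$, so that $|\mathsf t'|\le CK^2$.

Call $X(s,0)$ a *good radius* if $s$ is good. Let $Z\subset\mathcal I$ consist of the points at distance at least $\eta$ from all good radii. The other points of $\mathcal I$ within distance less than $\eta$ of $Z$ are not good either, and the radii which are not good have measure at most $K^{-3}$. So $Z$ is covered by at most $CK^{-3}/\eta$ intervals of length $2\eta$. Consequently, the $2\eta$-neighbourhood of $\mathsf t(Z)$ in $\mathbb R/\mathbb Z$ has measure $O(1/K)$.

Choose a smooth function $0\le\varphi\le1$ on $\mathbb R/\mathbb Z$ which equals one on $\mathsf t(Z)$, is supported in that neighbourhood, and satisfies $|\varphi^{(j)}|\le C_j\eta^{-j}$. Let $\widetilde\varphi$ be its conjugate function with mean zero. Define the outer function (see [13])
$$G(t)=\exp\big(-(\log\tau)^2(\varphi+i\widetilde\varphi)(t)\big)=\sum_{k\ge0}\gamma_ke^{2\pi ikt}.$$
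We have $|G|\le1$ and $\gamma_0=\exp(-(\log\tau)^2\int\varphi)$. Hence
$$\gamma_0\to1,\qquad\sum_{k\ge1}|\gamma_k|^2\le1-\gamma_0^2\to0 .\tag{5.6}$$

Since $\|\widetilde\varphi^{(j)}\|_\infty\le C\|\varphi^{(j+1)}\|_\infty$, we also have $|G^{(j)}|\le C_j\eta^{-3j}|G|$. So $G$ and each of its derivatives are negligible on $\mathsf t(Z)$. The same bound gives $|\gamma_k|\le C_j(\eta^3k)^{-j}$. Therefore the truncated series
$$G_*(t)=\sum_{0\le k\le\eta^{-4}}\gamma_ke^{2\pi ikt}$$
and each of its derivatives are also negligible on $\mathsf t(Z)$. All sums over $k$ below are truncated in this way.

**Lemma 5.1.** *Let $\phi=\sum_k\gamma_k\Psi_{E_k}[q_{E_k}]$. Then $\|\phi\|\le K^{O(1)}$. The norm of $U^n\phi$ on $|x|<(n+1)/(2L)$ is negligible, uniformly for $n\le\tau^{-2}$.*

**Proof.** The norm bound is immediate. Write $\phi=r^{(1-d)/2}Y(\omega)\,\mathsf b(r)\,e^{iS(r,0)/h}$, where
$$\mathsf b(r)=\sum_k\gamma_ke^{2\pi ik\mathsf t(r)}\mathcal A(r,k),$$
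$$\mathcal A(r,k)=\mathsf a(r,2\pi hk)\exp\Big(\frac ih\big[S(r,2\pi hk)-S(r,0)-2\pi hk\,\mathsf t(r)\big]\Big).$$
Regard $k\in[0,\eta^{-4}]$ as a real variable. By (5.5), the first $k$-derivative of the exponent is $O(hK^4\eta^{-4})$. Its $j$th derivative is $O(h^{j-1}K^{2j})$ for $j\ge2$. Hence
$$|\partial_k^j\mathcal A|\le C_jK\,h^{j/3}.$$

Replace $\mathcal A$ by its Taylor polynomial in $k$ of degree $j-1$. The resulting sum is a combination of $G_*(\mathsf t(r)),\dots,G_*^{(j-1)}(\mathsf t(r))$ with coefficients $O(K)$. The error is at most $C_jK\eta^{-4}(h^{1/3}\eta^{-4})^j$. As $j$ is arbitrary, $\mathsf b$ is negligible on $Z$.

Split $\phi$ into $K^{O(1)}$ pieces by a smooth partition of unity on $\mathbb R^d$ whose supports have diameter at most $\eta$. A piece which is non-zero only at radii in $Z$ is negligible. Every other piece is supported within $2\eta$ of a point $x_0(s)\omega$ with $s$ good.

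On such a piece the Hessian of $S(|x|,0)$ is $O(1/K)$, so its gradient lies within $2\eta$ of $p(s)\omega=\xi_0\omega$. Each derivative of the amplitude costs $K^{O(1)}$. By non-stationary phase, the momenta with $|\xi-\xi_0\omega|>3\eta$ contribute negligibly. Lemma 4.3 now applies to each of these pieces. ∎

### 5.3 Proof of Lemma 3.1

Up to the dilation of Section 4, we take
$$u_\tau=\sqrt\tau\sum_k\gamma_k\Psi_{E_k}[b_{E_k}],\qquad \phi_\tau=\sqrt\tau\,\phi ,$$
and define $g_\tau$ by (3.1). By (5.4),
$$g_\tau=\sqrt\tau\sum_k\gamma_k\Psi_{E_k}[e_{E_k}]+o(1).$$

*Proof of (ii).* The ball of radius $R$ becomes the ball of radius $R/\ell$. The terms with $n\le2LR/\ell$ contribute at most
$$C\sqrt\tau\,K^{O(1)}/\ell=C\sqrt h\,K^{O(1)}\to0 .$$
Those with $2LR/\ell<n\le\tau^{-2}$ are negligible by Lemma 5.1. The remaining terms are negligible because of the factor $e^{-\zeta n\tau}$.

*Proof of (i): the terms with $k\ge1$.* We show that their sum tends to zero, both in $u_\tau$ and in $g_\tau$. Split each amplitude by the cutoff $\chi(\sqrt\tau s-1)$. The parts with $s\le2\tau^{-1/2}$ contribute at most $C\eta^{-4}\tau^{1/4}\to0$ in norm.

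On the other parts, $r\gtrsim\sqrt h\,s\ge1/\ell$. Hence $w\lesssim\ell^a=h\tau$, and Lemma 4.1 gives
$$S'(r,E_k)=-\sqrt{4\pi hk}\,(1+O(\tau)),\qquad|S''(r,E_k)|\le C\sqrt{hk}/r .$$
For different $k$, the derivatives $S'$ thus differ by at least $\sqrt h\,K^{-O(1)}$.

The radial amplitudes of these parts, including the factor $\sqrt\tau$, are bounded in $L^2(dr)$. So are their images under $r\partial_r$. One integration by parts therefore bounds the inner product of two different parts by
$$CK^{O(1)}\sqrt h\,\ell=CK^{O(1)}\sqrt\tau .$$
The squared norm of their sum is at most $C\sum_{k\ge1}|\gamma_k|^2+CK^{O(1)}\sqrt\tau$. This tends to zero by (5.6).

*Proof of (i): the term with $k=0$.* We return to the original radius $\varrho=\ell r$, for which $\tau s\asymp\varrho^{1/\beta}$. By (4.2), the radial part of $\sqrt\tau\,\Psi_0[b]$ is
$$(2W(\varrho))^{-1/4}\big(1+O(s^{-2})\big)\,b(s)\,e^{iS/h},\qquad \frac{d}{d\varrho}\frac Sh=-\sqrt{2W(\varrho)}\,\big(1+O(s^{-1})\big).\tag{5.7}$$
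For the two amplitudes $b_E$ and $e_E$ with $E=0$, these functions are supported in a fixed bounded interval and bounded by $CW^{-1/4}$. They are uniformly Lipschitz on compact subsets of $(0,\infty)$. So they form relatively compact families in $L^2$.

Pass to a subsequence with $u_\tau\to u$ and $g_\tau\to g$. The support of $\phi_\tau$ has radius $O(\ell K^\beta)\to0$. Testing (3.1) against $C_c^\infty(\mathbb R^d\setminus\{0\})$ therefore gives $g=-i(A-W)u$ off the origin. Thus $u$ belongs to the maximal domain.

By (5.7), along a further subsequence $e^{i(S/h-\Sigma)}$ converges locally uniformly to a constant $\gamma$ with $|\gamma|=1$. Together with (5.2), this shows that the radial part of $u$ is
$$\gamma\,(2W)^{-1/4}e^{i\Sigma}\big(1+O(\varrho^{\nu/\beta})\big)\qquad(\varrho\to0).$$
Since $\Sigma\to\infty$, comparison with (2.3) gives $\alpha_-=0$ and $\alpha_+\neq0$. Hence $u\in\operatorname{dom}H_0$ and $g=-iH_0u$. This proves Lemma 3.1 and completes the proof of Theorem 2.1. ∎

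## 6 Examples

1. Let $V=\sum_jc_j|x|^{-a_j}$ be a finite sum with $a_j>0$. Theorem 2.1 applies whenever the most singular term is attractive and has exponent greater than $2$. This covers $-C_6|x|^{-6}-C_8|x|^{-8}$ and $Z|x|^{-1}-C_4|x|^{-4}$ with positive $C_j$.

2. Let $d=3$ and $V=-g|x|^{-4}$. The $s$-wave solution of zero energy selected by $H$ is
$$r\,e^{i\sqrt{2mg}/r}=r+i\sqrt{2mg}+O(1/r)\qquad(r\to\infty).$$
The limit of the unitary products thus has the purely imaginary scattering length $-i\sqrt{2mg}$.

3. If the potential depends only on some of the variables, the products factor off a free evolution in the others. The weak convergence in Corollary 2.2(i) therefore also holds for two particles with one of the above interactions, and for the planar potential $-g|x_1|^{-3}$ in $\mathbb R^3$.

## References

[1] J. Bourgain, S. Dyatlov, Spectral gaps without the pressure condition, Ann. of Math. 187 (2018), 825–867.

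[2] D. Burgarth, P. Facchi, A. Hahn, M. Johnsson, K. Yuasa, Strong error bounds for Trotter and Strang-splittings and their implications for quantum chemistry, Phys. Rev. Research 6 (2024), 043155.

[3] V. Cachia, On a product formula for unitary groups, Bull. London Math. Soc. 37 (2005), 621–626.

[4] L. Carleson, Sets of uniqueness for functions regular in the unit circle, Acta Math. 87 (1952), 325–345.

[5] K. M. Case, Singular potentials, Phys. Rev. 80 (1950), 797–806.

[6] P. R. Chernoff, Product formulas, nonlinear semigroups, and addition of unbounded operators, Mem. Amer. Math. Soc. 140 (1974).

[7] R. L. Devaney, The baker transformation and a mapping associated to the restricted three body problem, Comm. Math. Phys. 80 (1981), 465–476.

[8] P. Exner, H. Neidhardt, Trotter–Kato product formula for unitary groups, arXiv:0907.1199.

[9] P. Exner, H. Neidhardt, V. A. Zagrebnov, Remarks on the Trotter–Kato product formula for unitary groups, Integral Equations Operator Theory 69 (2011), 451–478.

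[10] W. G. Faris, The product formula for semigroups defined by Friedrichs extensions, Pacific J. Math. 22 (1967), 47–70.

[11] E. Hairer, C. Lubich, G. Wanner, *Geometric Numerical Integration*, 2nd ed., Springer, 2006.

[12] T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in: *Topics in Functional Analysis*, Academic Press, 1978, 185–195.

[13] P. Koosis, *Introduction to $H_p$ Spaces*, Cambridge University Press, 1980.

[14] M. L. Lapidus, Product formula for imaginary resolvents with application to a modified Feynman integral, J. Funct. Anal. 63 (1985), 261–275.

[15] E. Nelson, Feynman integrals and the Schrödinger equation, J. Math. Phys. 5 (1964), 332–343.

[16] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[17] R. T. Powers, C. Radin, Average boundary conditions in Cauchy problems, J. Funct. Anal. 23 (1976), 23–32.

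[18] H. F. Trotter, On the product of semi-groups of operators, Proc. Amer. Math. Soc. 10 (1959), 545–551.

[19] L. Vacossin, Spectral gap for obstacle scattering in dimension 2, arXiv:2201.08259.

[20] E. Vogt, G. H. Wannier, Scattering of ions by polarization forces, Phys. Rev. 95 (1954), 1190–1198.

[21] A. Yu. Voronin, Singular potentials and annihilation, arXiv:quant-ph/0209043.
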